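\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Main result}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{application*}{Applications}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\nU}{\mathcal{U}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\redhom}{\widetilde{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Fractional nerves of circular arcs}
\author{Claude}
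\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite family of arcs in the circle and a real number $t\ge1$, the subfamilies with fractional piercing number at most $t$ form a simplicial complex. This is the nerve when $t=1$ and the clique complex when $t$ is just below $2$. We prove that for every $t$ it is either contractible or homotopy equivalent to a wedge of spheres of one dimension, we give the dimension and the number of spheres, and we decide which inclusions between these complexes are homotopy equivalences. This extends the classification of Adamaszek, Adams, Frick, Peterson and Previte-Johnson from two values of $t$ to all values. As special cases we obtain the homotopy types of the complexes of $q$-wise intersecting subfamilies and of $q$-pierceable subfamilies. We also determine the bounded independence complexes and total cut complexes of all circular-arc graphs, including the powers of cycles for which they were unknown. The proof uses a linear flow on trigonometric polynomials whose zeros interlace their own rotation.
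\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\nU$ be a finite family of arcs in the circle. Its \emph{nerve} $\nN(\nU)$ records the subfamilies with a common point, and its \emph{clique complex} records the pairwise intersecting subfamilies. Adamaszek, Adams, Frick, Peterson and Previte-Johnson \cite{AAFPP} proved that each of these two complexes has the homotopy type of a point, of one sphere of odd dimension, or of a wedge of spheres of a common even dimension. They showed that deleting dominated vertices turns $\nN(\nU)$ into the nerve $\nN(n,k)$ of $n$ evenly-spaced arcs of length $k/n$, and they then treated the evenly-spaced case. We call such a pair $(n,k)$ a \emph{reduction} of $\nU$.

Both complexes belong to one filtration. The \emph{fractional piercing number} of a subfamily is the least total mass of a measure on the circle that gives each of its arcs mass at least $1$. For $t\ge 1$, the \emph{fractional nerve} $\nN_t(\nU)$ consists of the subfamilies for which this number is at most $t$. The nerve is $\nN_1(\nU)$, and the clique complex is $\nN_{2-\epsilon}(\nU)$ for small $\epsilon>0$. We determine the whole filtration.

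\begin{theorem*}[Theorem~\ref{thm:main}]
Let $\nU$ be a nonempty finite family of arcs with reduction $(n,k)$, and let $t\ge1$. If $t\ge n/(k+1)$, then $\nN_t(\nU)$ is contractible. Otherwise
\[ \nN_t(\nU)\simeq\bigvee^{\binom{d-1}{e}}S^{2g+e-1}, \]
where $d=\gcd(n,k)$ and
\[ g=\#\bigl\{b\in\Z_{\ge1} : \lceil b/t\rceil-1<bk/n\bigr\},\qquad e=\#\bigl\{b\in\Z_{\ge1} : \lceil b/t\rceil-1=bk/n\bigr\}. \]
For $t<t'<n/(k+1)$, the inclusion $\nN_t(\nU)\hookrightarrow\nN_{t'}(\nU)$ is a homotopy equivalence if $t$ and $t'$ have the same pair $(g,e)$, and it is null-homotopic otherwise.
\end{theorem*}

The two known cases have $e\le1$. For other values of $t$ the number $e$ can be arbitrarily large, and wedges of several odd-dimensional spheres occur.

\begin{application*}
Fix an integer $q\ge2$.
\begin{enumerate}
\item The subfamilies in which every $q$ arcs have a common point form a complex between the nerve and the clique complex. The subfamilies that can be pierced by $q$ points form another complex. We obtain the homotopy types of both (Corollary~\ref{cor:named}).
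\item We obtain the homotopy types of the $q$-bounded independence complex and of the total $q$-cut complex of every circular-arc graph (Theorem~\ref{thm:cycles} and Corollary~\ref{cor:graphs}).
\end{enumerate}
\end{application*}

The evenly-spaced clique complexes were first computed by Adamaszek \cite{Adamaszek}. Work following \cite{AAFPP} has treated the \v Cech and Vietoris--Rips complexes of the whole circle \cite{AA}, metric thickenings \cite{Moy}, and random samples \cite{Park}. These results change the set of arcs and keep the two original intersection conditions. Here the family stays finite and the intersection condition changes.

The closest results we know for another condition concern the bounded independence complexes of Kim and Lew \cite{KimLew} and their Alexander duals, the total cut complexes of Bayer et al.\ \cite{Bayer}. For the $k$-th power $C_n^k$ of a cycle, the case $k=1$ is in \cite{Bayer}. After partial results in \cite{Shen,CSV}, Carnero Bravo \cite{Carnero} settled the cases $q=2$, $k=2$ and $n>(2q-1)k$. This leaves the range $q,k\ge3$ and $q(k+1)\le n\le(2q-1)k$. Theorem~\ref{thm:cycles} covers all cases with one formula.

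We take the reduction to evenly-spaced arcs from \cite{AAFPP}, but our treatment of the evenly-spaced case is different. We express the cohomology of the fractional nerve through a polytope with some facets removed, whose points are arrays of interlacing sequences. Eliminating rows reduces the problem to one sequence that interlaces its own rotation. That sequence is the zero set of a trigonometric polynomial, and on the polynomials there is a linear flow that leaves the polytope exactly through the removed facets. The dimension of the spheres is then obtained by counting positive eigenvalues.

\section{Preliminaries}

\subsection*{Simplicial complexes}
All complexes are finite. A vertex $v$ of $K$ is \emph{dominated} by a vertex $v'\ne v$ if adding $v'$ to any face containing $v$ gives a face. The link $\lk_K(v)$ is then a cone, so the inclusion $K\setminus v\hookrightarrow K$ is a homotopy equivalence. The \emph{Alexander dual} of a complex $K$ on $V$ is $K^\vee=\{\sigma\subseteq V: V\setminus\sigma\notin K\}$. It satisfies $\redhom_h(K^\vee)\cong\redhom^{|V|-h-3}(K)$. The dual of a full simplex is the void complex, and $S^{-1}=\{\emptyset\}$.

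Coefficients are integers. By the theorems of Hurewicz and Whitehead, a simply connected complex whose reduced homology is free and concentrated in one degree is homotopy equivalent to a wedge of spheres of that dimension.

\subsection*{Arcs and their reduction}
An \emph{arc} is a nonempty connected proper subset of $S^1=\R/\Z$. For $0\le k<n$, the complex $\nN(n,k)$ has vertex set $\Z/n$, and its faces are the subsets of the cyclic intervals $\{j-k,\dots,j\}$. It is the nerve of the closed arcs $[\frac in,\frac{i+k}n]$, and its $1$-skeleton is the graph $C_n^k$. We use the following result; the numbering is that of the October 2014 arXiv version.

\begin{theorem}[{\cite[Proposition 9.2 and the proof of Theorem 9.7]{AAFPP}}]\label{thm:reduction}
Let $\nU$ be a nonempty finite family of arcs. There is a sequence of deletions of dominated vertices that turns $\nN(\nU)$ into a complex isomorphic to $\nN(n,k)$ for some $0\le k<n$. It can be found in time $O(|\nU|\log|\nU|)$.
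\end{theorem}

Any pair $(n,k)$ reached by such a sequence is called a reduction of $\nU$.

\subsection*{Fractional nerves}

\begin{definition}
For a set $\sigma$ of vertices of a complex $K$, let $\tau^*(\sigma)$ be the least total weight of a nonnegative weighting of the faces of $K$ in which the faces containing each $v\in\sigma$ have total weight at least $1$. For $t\ge1$ put
\[ K_t=\{\sigma:\tau^*(\sigma)\le t\},\qquad K_{<t}=\{\sigma:\tau^*(\sigma)<t\}. \]
We write $\nN_t(\nU)$ and $\nN_t(n,k)$ for $K_t$ when $K$ is $\nN(\nU)$ and $\nN(n,k)$, and similarly for $K_{<t}$.
\end{definition}

For a nerve, $\tau^*$ is the fractional piercing number. Always $K_1=K$. Since $\tau^*$ takes finitely many values, for small $\epsilon>0$ we have $K_{t+\epsilon}=K_t$, and $K_{<t}=K_{t-\epsilon}$ if $t>1$. The next lemma is a form of the classical rounding property of matrices with circular ones; see \cite{BOR}.

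\begin{lemma}\label{lem:round}
Let $\sigma$ be a subfamily of a finite family of arcs, and let $q\ge2$ be an integer.
\begin{enumerate}
\item[(a)] $\tau^*(\sigma)\le q$ if and only if some set of at most $q$ points meets every arc of $\sigma$.
\item[(b)] $\tau^*(\sigma)<q$ if and only if $\sigma$ does not contain $q$ pairwise disjoint arcs.
\item[(c)] $\tau^*(\sigma)<\frac q{q-1}$ if and only if every set of at most $q$ arcs of $\sigma$ has a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a cyclically ordered finite set carries nonnegative weights with sum $q$. Lay out consecutive half-open intervals of these lengths around $\R/q\Z$, and select each element once for every integer in its interval. This makes $q$ selections. A cyclic interval of weight $w$ receives at least $\fl w$ and at most $\lceil w\rceil$ of them.

Applying this to a finitely supported piercing measure of mass $q$ proves the nontrivial direction of (a).

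For (b) and (c) we show, for an integer $r\ge1$, that $\tau^*(\sigma)\ge q/r$ if and only if some list of $q$ arcs of $\sigma$, with repetitions allowed, covers no point more than $r$ times. The cases $r=1$ and $r=q-1$ are the two claims. Given such a list, integrating against a piercing measure gives $q\le r\tau^*(\sigma)$. Conversely, if $\tau^*(\sigma)\ge q/r$, linear programming duality gives weights on the arcs, with sum $q$, such that the arcs through any point have weight at most $r$. By moving weight to smaller arcs we may assume that no arc of positive weight contains another. Order these arcs cyclically by their initial points. Those through a given point then form a cyclic interval, so the selection above gives the required list.
\end{proof}

\subsection*{Compact supports and convex covers}
We write $\Hc^*$ for cohomology with compact supports. A closed subset $C$ of a locally compact space $Y$ gives a long exact sequence
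\[ \cdots\to\Hc^h(Y\setminus C)\to\Hc^h(Y)\to\Hc^h(C)\to\Hc^{h+1}(Y\setminus C)\to\cdots. \]
Also $\Hc^h(Y\times\R^N)\cong\Hc^{h-N}(Y)$ and $\Hc^*(Y\times[0,1))=0$.

A finite union of compact convex sets is homotopy equivalent to their nerve. The equivalence commutes up to homotopy with the inclusions obtained by enlarging the sets; see \cite{BKRR}.

\subsection*{Index pairs}
Consider a flow on a locally compact metric space. A pair $B\subseteq Q$ of compact sets is an \emph{index pair} for an invariant set $S$ if
\begin{enumerate}
\item[(I1)] $Q\setminus B$ is a neighborhood of $S$, and $S$ is the largest invariant subset of the closure of $Q\setminus B$;
\item[(I2)] a forward orbit starting in $B$ remains in $B$ for as long as it remains in $Q$;
\item[(I3)] a forward orbit that starts in $Q$ and leaves $Q$ meets $B$ before leaving.
\end{enumerate}

\begin{theorem}[Conley \cite{Conley}; see Salamon {\cite[Section 4]{Salamon}}]\label{thm:conley}
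If $(Q,B)$ and $(Q',B')$ are index pairs for $S$, then $Q/B$ and $Q'/B'$ are homotopy equivalent as pointed spaces. The equivalence, its inverse and the homotopies can be chosen to send each point to a point of its own orbit or to the base point.
\end{theorem}

\section{Interlacing arrays}\label{sec:arrays}

Throughout this section $N\ge1$ is fixed. Call $c\in\R$ \emph{generic} if none of $c,2c,\dots,Nc$ is an integer, and put
\[ \iota(c)=\#\bigl\{b\in\{1,\dots,N-1\}:\fl{bc}+\fl{(N-b)c}=\fl{Nc}\bigr\}. \]

\begin{definition}
For $d\ge1$, $m\in\Z$ and $c\in\R$, let $Z_d(m,c)$ be the space of real arrays $(z_{i,j})$, with $0\le i\le d$ and $j\in\Z$, that satisfy
\[ z_{i,j+N}=z_{i,j}+1,\qquad z_{d,j}=z_{0,j+m}+c,\qquad z_{i,j}\le z_{i+1,j}<z_{i,j+1}\quad(0\le i<d), \]
normalized by $z_{0,1}+\dots+z_{0,N}=0$.
\end{definition}

We compute $\Hc^*(Z_d(m,c))$ for generic $c$, beginning with $d=1$. Summing the inequalities over one period shows that $Z_1(m,c)$ is empty unless $0\le m+Nc<1$. Until Proposition~\ref{prop:rows} we therefore assume that $c$ is generic and $m=-\fl{Nc}$.

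A \emph{configuration} is a nondecreasing sequence $x=(x_j)_{j\in\Z}$ with $x_{j+N}=x_j+1$ and $x_1+\dots+x_N=0$. Put
\[ Q=\{x: x_j\le x_{j+m}+c\le x_{j+1}\text{ for all }j\},\qquad B=\{x\in Q: x_{j+m}+c=x_{j+1}\text{ for some }j\}. \]
Then $Q$ is a compact polytope and $Z_1(m,c)=Q\setminus B$. Configurations in $Q\setminus B$ are strictly increasing. The evenly-spaced configuration $x^\circ_j=(j-\frac{N+1}2)/N$ satisfies all the inequalities strictly, because $0<m+Nc<1$.

Let $\ii=\sqrt{-1}$, and let $E$ be the real affine space, of dimension $N-1$, of the functions
\[ p(y)=\sum_{b=0}^Na_b\exp\bigl(\pi\ii(N-2b)y\bigr)\qquad\text{with } a_{N-b}=\overline{a_b}\text{ and }a_0=\ii^{-N}. \]
Each $p\in E$ has at most $N$ real zeros modulo $1$. A configuration $x$ gives the element
\[ p_x(y)=\prod_{j=1}^N2\sin\pi(y-x_j) \]
of $E$, whose zeros are the $x_j$. The zeros and the normalization determine $x$. Hence $x\mapsto p_x$ embeds $Q$ in $E$, and we identify $Q$ with its image.

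Near a strictly increasing configuration this map is a diffeomorphism onto an open subset of $E$. Indeed, simple real zeros persist and depend smoothly on $p$, and the value of $a_0$ fixes both the sum of the nearby zeros and the scalar factor. The polynomial $p^\circ=p_{x^\circ}$ is the one with $a_1=\dots=a_{N-1}=0$, and it is an interior point of $Q\setminus B$ in $E$. Finally, if $p_x(y)\ne0$, then
\begin{equation}\label{eq:sign}
\operatorname{sign}p_x(y)=(-1)^{N-J},\qquad\text{where }J=\max\{j:x_j<y\}.
\end{equation}

Put $\varepsilon=(-1)^m$ and $\kappa=2\varepsilon\cos\pi Nc$, and consider the linear equation
\begin{equation}\label{eq:flow}
\partial_sp(y)=\varepsilon\bigl(p(y+c)+p(y-c)\bigr)-\kappa\,p(y).
\end{equation}
It multiplies $a_b$ by $\exp(\lambda_bs)$, where
\[ \lambda_b=2\varepsilon\bigl(\cos\pi(N-2b)c-\cos\pi Nc\bigr)=4\varepsilon\sin(\pi bc)\sin(\pi(N-b)c). \]
Since $\lambda_0=\lambda_N=0$ and $\lambda_b=\lambda_{N-b}$, it defines a flow on $E$ that fixes $p^\circ$. For $0<b<N$ the number $\lambda_b$ is nonzero, with sign $(-1)^{\fl{Nc}+\fl{bc}+\fl{(N-b)c}}$. The sum $\fl{bc}+\fl{(N-b)c}$ is either $\fl{Nc}$ or $\fl{Nc}-1$. So $p^\circ$ is a hyperbolic fixed point whose unstable space has real dimension $\iota(c)$.

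\begin{lemma}\label{lem:stay}
A forward orbit starting in $Q\setminus B$ remains in $Q$ for some positive time.
\end{lemma}

\begin{proof}
On strictly increasing configurations, \eqref{eq:flow} is the smooth system $\dot x_j=l_j-r_j$, where
\[ r_j=\varepsilon\frac{p_x(x_j+c)}{p_x'(x_j)},\qquad l_j=-\varepsilon\frac{p_x(x_j-c)}{p_x'(x_j)}. \]
For $x\in Q\setminus B$ we have $x_j+c\in[x_{j-m},x_{j-m+1})$ and $x_j-c\in(x_{j+m-1},x_{j+m}]$. Since $p_x'(x_j)$ has sign $(-1)^{N-j}$, equation \eqref{eq:sign} gives $r_j\ge0$ and $l_j\ge0$.

The only defining inequalities of $Q$ that can be tight at $x$ are those of the form $x_j\le x_{j+m}+c$. If one is tight, then $l_j=r_{j+m}=0$, and so
\[ \dot x_{j+m}-\dot x_j=l_{j+m}+r_j\ge0. \]
Thus the vector field lies in the tangent cone of $Q$ at every point of the relatively open set $Q\setminus B$. The claim follows from Nagumo's invariance theorem \cite{Nagumo}, applied locally.
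\end{proof}

Points of $B$ may have multiple zeros, so the zeros are not good coordinates there. We count sign changes instead, as in Smillie's work on tridiagonal systems \cite{Smillie}.

\begin{lemma}\label{lem:exit}
No forward orbit starting in $B$ remains in $Q$ for a positive time.
\end{lemma}

\begin{proof}
Suppose $p_{x(s)}$ is an orbit with $x(0)\in B$ and $x(s)\in Q$ for $0\le s\le s_0$, where $s_0>0$. For $i,j\in\Z$ define
\[ z_{i,j}(s)=x_{j+im}(s)+ic,\qquad u_i(y,s)=\varepsilon^ip_{x(s)}(y-ic),\qquad J_i(y,s)=\max\{j:z_{i,j}(s)<y\}. \]
The zeros of $u_i$ are the $z_{i,j}$. We have $z_{i,j}\le z_{i+1,j}\le z_{i,j+1}$, and hence $J_i-J_{i+1}\in\{0,1\}$. By \eqref{eq:sign}, the sign of $u_i$ is $(-1)^{N-J_i}$ wherever $u_i\ne0$. Therefore, at any $(y,s)$ where none of $u_{i_0},\dots,u_{i_1}$ vanishes,
\begin{equation}\label{eq:changes}
\text{the sequence }u_{i_0},\dots,u_{i_1}\text{ has exactly }J_{i_0}-J_{i_1}\text{ sign changes.}
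\end{equation}

Since $x(0)\in B$, there are $j$ and $y_0$ with $y_0=z_{1,j}(0)=z_{0,j+1}(0)$. So $u_0$ and $u_1$ vanish at $(y_0,0)$. As $c$ is generic, no $N+1$ consecutive $u_i$ vanish there. Choose $i_0<0$ and $i_1>1$ such that $u_{i_0}$ and $u_{i_1}$ are nonzero at $(y_0,0)$ and all $u_i$ between them are zero. Then
\[ z_{i_0,j+1}(0)<y_0<z_{i_1,j}(0). \]
It follows that $J_{i_0}-J_{i_1}\ge2$ at all $(y,s)$ near $(y_0,0)$.

On the other hand, \eqref{eq:flow} gives $\partial_su_i=u_{i-1}+u_{i+1}-\kappa u_i$. Thus $\partial_s^hu_i$ is a linear combination of $u_{i-h},\dots,u_{i+h}$ in which the two extreme terms have coefficient $1$. For $i_0\le i\le i_1$ and $h=\min(i-i_0,i_1-i)$ we obtain
\[ u_i(y_0,s)=\gamma_i\,s^h/h!+O(s^{h+1}). \]
Here $\gamma_i$ is $u_{i_0}(y_0,0)$ if $i$ is nearer to $i_0$, it is $u_{i_1}(y_0,0)$ if $i$ is nearer to $i_1$, and it is their sum if $i$ is the midpoint.

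Fix a small $s>0$. If $u_{i_0}$ and $u_{i_1}$ have the same sign, then all terms have that sign. Otherwise each term, except possibly the midpoint, has the sign of the nearer end. Move $y_0$ slightly so that no term vanishes. In both cases the sequence has at most one sign change, contradicting \eqref{eq:changes}.
\end{proof}

\begin{proposition}\label{prop:onerow}
For generic $c$ and $m=-\fl{Nc}$, the group $\Hc^h(Z_1(m,c))$ is $\Z$ if $h=\iota(c)$ and is zero otherwise.
\end{proposition}

\begin{proof}
We check that $(Q,B)$ is an index pair for $\{p^\circ\}$. The only bounded full orbit of a hyperbolic linear flow is its fixed point, which gives (I1). Lemma~\ref{lem:exit} gives (I2). If an orbit leaves $Q$, consider the largest $s$ such that it stays in $Q$ during $[0,s]$. By Lemma~\ref{lem:stay} it lies in $B$ at time $s$, which gives (I3).

Let $\mathbb D^+$ and $\mathbb D^-$ be the unit balls of the unstable and stable spaces, in the coordinates $a_b$. Then $(\mathbb D^+\times\mathbb D^-,\partial\mathbb D^+\times\mathbb D^-)$ is another index pair for $\{p^\circ\}$. Theorem~\ref{thm:conley} gives $Q/B\simeq S^{\iota(c)}$, and $\Hc^*(Q\setminus B)=\redhom^*(Q/B)$.
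\end{proof}

\begin{remark}
For $0<c<1/N$, the polynomials in $Q$ are, up to normalization, those of Suffridge's class \cite{Suffridge}, whose zeros are separated by at least $c$. Finite difference operators acting on polynomials with separated zeros are studied in \cite{BKS}. Polytopes defined by cyclic inequalities of the same kind as $Q$ appear in the work of Feh\'er and Kluck on Ruijsenaars--Schneider systems \cite{FK}. We use no results from these papers.
\end{remark}

We now allow any $d$ and $m$. By convention $\binom{d-1}e=0$ unless $0\le e\le d-1$.

\begin{proposition}\label{prop:rows}
Let $c$ be generic and put $e=m+\fl{Nc}$. Then $\Hc^*(Z_d(m,c))$ is free of rank $\binom{d-1}e$ and is concentrated in degree $Ne+\iota(c)$.
\end{proposition}

\begin{proof}
The case $d=1$ has been proved. Let $d\ge2$, and write $x,y,z$ for rows $0,1,2$ of an array. The conditions that involve row $1$ are its periodicity and
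\begin{equation}\label{eq:fibre}
y_j\in[x_j,x_{j+1})\cap(z_{j-1},z_j].
\end{equation}
Call $j\in\Z/N$ \emph{short} if $z_j<x_{j+1}$. The interval \eqref{eq:fibre} contains its lower endpoint exactly when $j-1$ is short, and its upper endpoint exactly when $j$ is short. Partition $Z_d(m,c)$ according to the set of short indices. There are three kinds of pieces.

\begin{itemize}
\item[(a)] All indices are short. Then $x_j\le z_j<x_{j+1}$, and $y_j$ ranges over $[x_j,z_j]$. This piece is open. Moving $y$ linearly to $x$ is a proper deformation retraction onto a copy of $Z_{d-1}(m,c)$.
\item[(b)] No index is short. Then $x_j\le z_{j-1}<x_{j+1}$, and $y_j$ ranges over $(z_{j-1},x_{j+1})$. This piece is closed. Deleting row $1$ and replacing $z_{i,j}$ by $z_{i,j-1}$ in all later rows identifies it with $Z_{d-1}(m-1,c)\times\R^N$.
\item[(c)] Some but not all indices are short. Then there is a $j$ such that exactly one of $j-1$ and $j$ is short. The coordinate $y_j$ ranges over a half-open interval whose endpoints depend continuously on the other coordinates. The piece is therefore a product with $[0,1)$, and its compactly supported cohomology vanishes.
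\end{itemize}

For each $r$, the arrays with at least $r$ short indices form an open set. Those with exactly $r$ form a topological disjoint union of pieces. So the pieces of type (c) can be added to the piece (a), one value of $r$ at a time, without changing $\Hc^*$. Adding the piece (b) gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\Hc^h(Z_{d-1}(m,c))\to\Hc^h(Z_d(m,c))\to\Hc^{h-N}(Z_{d-1}(m-1,c))\to\cdots.
\end{equation}
By induction the two outer groups vanish unless $h=Ne+\iota(c)$. In that degree they are free of ranks $\binom{d-2}e$ and $\binom{d-2}{e-1}$, and the result follows.
\end{proof}

\section{Fractional nerves of evenly-spaced arcs}\label{sec:even}

Fix $0\le k<n$ and put $d=\gcd(n,k)$. Two regimes are immediate.
\begin{itemize}
\item If $t\ge n/(k+1)$, then $\nN_t(n,k)$ is a full simplex. To see this, give each of the $n$ cyclic intervals weight $1/(k+1)$.
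\item If $k=0$, then $\nN_t(n,0)$ consists of all sets of at most $\fl t$ vertices.
\end{itemize}
From now on let $1\le t<n/(k+1)$, and write $\theta=1/t$.

\begin{definition}\label{def:ge}
The \emph{critical values} of $t$ are the numbers $\rho_b=(\lceil b\theta\rceil-1)/b$ for $b=1,2,\dots$. We let $g$ be the number of $b$ with $\rho_b<k/n$, and $e$ the number of $b$ with $\rho_b=k/n$.
\end{definition}

Since $\rho_b\ge\theta-1/b$ and $\theta>(k+1)/n$, only indices $b<n$ are counted. Increasing $t$ slightly therefore changes neither $g$, nor $e$, nor the complex $\nN_t(n,k)$.

Put $N=n/d$ and $k'=k/d$, and choose integers $\alpha,\beta$ with $\alpha N+\beta k'=1$. Define
\begin{equation}\label{eq:params}
L=N\theta-k',\qquad m=-\beta,\qquad c=\frac{\alpha+\beta\theta}L=\frac{\beta+1/L}N.
\end{equation}
We have $L>1/d$. The number $c$ increases with $t$, and it is irrational when $t$ is.

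Let $\Delta$ be the simplex of probability vectors $(\mu_j)_{j\in\Z/n}$, and let
\[ Y_\theta=\bigcup_{i\in\Z/n}\{\mu\in\Delta:\mu_i+\dots+\mu_{i+k}\ge\theta\}. \]

\begin{lemma}\label{lem:model}
We have $\nN_t(n,k)\simeq Y_\theta$ and $\Delta\setminus Y_\theta\cong Z_d(m,c)$. Consequently
\[ \redhom^{h-1}(\nN_t(n,k))\cong\Hc^h(Z_d(m,c)). \]
\end{lemma}

\begin{proof}
Regard $t\mu_j$ as a weight on the face $\{j-k,\dots,j\}$. The faces of this form that contain $i$ are those with $j\in\{i,\dots,i+k\}$. So $\nN_t(n,k)$ is the nerve of the $n$ convex sets whose union is $Y_\theta$, which proves the first claim.

Encode $\mu$ by a function $F\colon\Z\to\R$ with $F(i+1)-F(i)=\mu_i$, determined up to an additive constant. Then $\Delta\setminus Y_\theta$ is the space of such functions with
\[ F(i+n)=F(i)+1,\qquad F(i)\le F(i+1)<F(i-k)+\theta. \]
Put $z_{i,j}=(F(i-jk)+j\theta)/L$ for $(i,j)\in\Z^2$. The inequalities become $z_{i,j}\le z_{i+1,j}<z_{i,j+1}$. An array arises in this way from a function with $F(i+n)=F(i)+1$ exactly when
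\[ z_{i+n,j}=z_{i,j}+1/L\qquad\text{and}\qquad z_{i+k,j+1}=z_{i,j}+\theta/L. \]
The vectors $(0,N)=N(k,1)-k'(n,0)$ and $(d,\beta)=\alpha(n,0)+\beta(k,1)$ form another basis of the lattice spanned by $(n,0)$ and $(k,1)$. So these two relations are equivalent to
\[ z_{i,j+N}=z_{i,j}+1\qquad\text{and}\qquad z_{i+d,j}=z_{i,j+m}+c. \]
Keeping rows $0,\dots,d$ and normalizing the additive constant gives the homeomorphism with $Z_d(m,c)$. The last claim follows from the long exact sequence of $Y_\theta\subseteq\Delta$.
\end{proof}

\begin{lemma}\label{lem:count}
With the notation \eqref{eq:params},
\begin{equation}\label{eq:ge}
e=m+\fl{Nc}=\fl{1/L}\le d-1,\qquad g=\sum_{v=1}^{N-1}\bigl(\fl{vc}-\fl{\beta v/N}\bigr).
\end{equation}
Moreover $Ne+\iota(c)=2g+e$.
\end{lemma}

\begin{proof}
We have $\rho_b\le k/n$ exactly when some integer $a$ satisfies $b\theta-1\le a\le bk'/N$. In that case $a=\lceil b\theta\rceil-1$, because $k'/N<\theta$. Substitute $v=N(a+1)-bk'$. The conditions on $a$ become
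\[ bL\le v\le N,\qquad b+\beta v\equiv0\pmod N, \]
and $\rho_b=k/n$ corresponds to $v=N$. For fixed $v\in\{1,\dots,N\}$, the admissible $b\ge1$ correspond to the multiples of $N$ in the interval $(\beta v,\beta v+v/L]=(\beta v,Nvc]$. There are $\fl{vc}-\fl{\beta v/N}$ of them. Together with $1/L<d$, this proves \eqref{eq:ge}.

Since $\beta$ is prime to $N$, we have $\fl{\beta v/N}+\fl{\beta(N-v)/N}=\beta-1$ for $0<v<N$. Pairing $v$ with $N-v$ gives
\[ 2g=(N-1)(\fl{Nc}-1)+\iota(c)-(N-1)(\beta-1)=(N-1)e+\iota(c).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:pi1}
Suppose $k\ge1$. Then $g\ge1$, and $\nN_t(n,k)$ is connected with cyclic fundamental group. If $g=1$ and $e=0$, then $\nN_t(n,k)=\nN(n,k)\simeq S^1$.
\end{lemma}

\begin{proof}
We have $\rho_1=0$, so $g\ge1$. The complex contains the cycle $C_n$ through all its vertices. We show that every edge is homotopic, relative to its endpoints, to a path in $C_n$.

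If $t<2$, every edge is an edge of $\nN(n,k)$. It lies in a cyclic interval, which is a simplex containing such a path. If $t\ge2$, every set $\{i,j,j+1\}$ is a face, being a union of two faces of $\nN(n,k)$. So the edge $\{i,j+1\}$ is homotopic to $\{i,j\}$ followed by $\{j,j+1\}$, and we use induction on $j$, starting from $j=i+1$. Hence $\pi_1(C_n)$ maps onto the fundamental group.

Now let $g=1$ and $e=0$, so that $\rho_2,\rho_3>k/n>0$. The condition on $\rho_2$ gives $t<2$ and $k/n<1/2$. The condition on $\rho_3$ then gives $t<3/2$ or $k/n<1/3$.

Let $\sigma$ be a nonempty face of $\nN_t(n,k)$, viewed as a family of closed arcs of length $k/n$. We claim that any three of them have a common point. If $t<3/2$, this is Lemma~\ref{lem:round}(c). If $k/n<1/3$, the three arcs meet pairwise and do not cover the circle, so Helly's theorem on the line applies.

Since $k/n<1/2$, the intersections of one fixed arc of $\sigma$ with the others are intervals. They meet pairwise by the claim, so they have a common point. Thus $\sigma\in\nN(n,k)$. Finally, $\nN(n,k)\simeq S^1$ by the nerve theorem, because these arcs cover the circle and their nonempty intersections are intervals.
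\end{proof}

\begin{theorem}\label{thm:even}
For $1\le t<n/(k+1)$ we have
\[ \nN_t(n,k)\simeq\bigvee^{\binom{d-1}e}S^{2g+e-1}. \]
\end{theorem}

\begin{proof}
We may assume that $t$ is irrational, so that $c$ is generic. By Lemma~\ref{lem:model}, Proposition~\ref{prop:rows} and Lemma~\ref{lem:count}, the reduced cohomology of $\nN_t(n,k)$ is free of rank $\binom{d-1}e$ and concentrated in degree $2g+e-1$. The same then holds for homology.

If $k=0$, the complex is a skeleton of a simplex, and hence a wedge of spheres. If $k\ge1$ and $(g,e)=(1,0)$, Lemma~\ref{lem:pi1} gives the result. In all other cases $2g+e-1\ge2$, so $H_1=0$. The fundamental group is cyclic and therefore trivial, and the complex is the stated wedge.
\end{proof}

\begin{example}\label{ex:critical}
For $\nN_{<t}(n,k)$ with $1<t\le n/(k+1)$, the critical values are $\fl{b/t}/b$. Here are the smallest critical values, with multiplicity, for four intersection conditions.
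\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|c|l|}\hline
\text{faces}&\text{complex}&\text{critical values}\\ \hline
\text{have a common point}&\nN_1&0,\frac12,\frac23,\frac34,\frac45,\dots\\ \hline
\text{intersect $3$-wise}&\nN_{<3/2}&0,\frac12,\frac12,\frac47,\frac35,\frac35,\frac8{13},\dots\\ \hline
\text{intersect pairwise}&\nN_{<2}&0,\frac13,\frac25,\frac37,\frac49,\dots\\ \hline
\text{are pierced by two points}&\nN_2&0,0,\frac14,\frac13,\frac13,\frac38,\frac25,\frac25,\dots\\ \hline
\end{array}
\]
In the first row, $k/n=l/(l+1)$ gives $g=l$, $e=1$ and $d=n-k$, hence $\bigvee^{n-k-1}S^{2l}$. In the third row, $k/n=l/(2l+1)$ gives $g=l$, $e=1$ and $d=n-2k$, hence $\bigvee^{n-2k-1}S^{2l}$. Between critical values we get one odd sphere. These are the theorems of \cite{AAFPP} and \cite{Adamaszek}.

The second row behaves differently. For $n=2k$ and $k\ge3$ it gives $\bigvee^{\binom{k-1}2}S^3$, and for $\frac12<\frac kn<\frac47$ a noncontractible complex in this row is a $5$-sphere. For instance, the minimal non-faces of $\nN_{<3/2}(9,5)$ are the three triples $\{i,i+3,i+6\}$, so this complex is a join of three circles.
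\end{example}

\section{Maps in the filtration}

\begin{theorem}\label{thm:maps}
Let $1\le t<t'<n/(k+1)$. If $t$ and $t'$ have the same pair $(g,e)$, then the inclusion $\nN_t(n,k)\hookrightarrow\nN_{t'}(n,k)$ is a homotopy equivalence. Otherwise it is null-homotopic.
\end{theorem}

\begin{proof}
We may assume that $t$ and $t'$ are irrational. By \eqref{eq:ge}, both $g$ and $e$ are nondecreasing in $t$. If one of them increases, then the spheres in the target have larger dimension than those in the source, and the inclusion is null-homotopic.

Suppose neither increases. Let $\Gamma$ be the compact interval swept out by $c$ as the parameter runs through $[t,t']$. By \eqref{eq:ge}, each of $\fl c,\dots,\fl{Nc}$ takes the same value at the two irrational endpoints of $\Gamma$. Hence every $c\in\Gamma$ is generic. For any $d'\ge1$ and $m'\in\Z$ put
\[ Z_{d'}(m',\Gamma)=\{(c,z):c\in\Gamma,\ z\in Z_{d'}(m',c)\}. \]
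We claim that restriction from this space to any one fiber is an isomorphism on $\Hc^*$.

For $d'=1$ the space is empty unless $m'=-\fl{Nc}$. In that case let the flow \eqref{eq:flow} act on $\Gamma\times E$ fiberwise. By Lemmas~\ref{lem:stay} and~\ref{lem:exit}, the unions over $c\in\Gamma$ of the sets $Q$ and $B$ form an index pair for $\Gamma\times\{p^\circ\}$. The signs of the $\lambda_b$ are constant on $\Gamma$, so $\Gamma\times(\mathbb D^+\times\mathbb D^-,\partial\mathbb D^+\times\mathbb D^-)$ is a second index pair. The equivalence of Theorem~\ref{thm:conley} restricts to an equivalence on each fiber, and the claim holds for the second pair because it is a product.

For $d'\ge2$, the decomposition in the proof of Proposition~\ref{prop:rows} applies unchanged with $c$ as an additional coordinate. It gives the sequence \eqref{eq:les} over $\Gamma$, compatibly with restriction to a fiber. The claim follows by induction and the five lemma.

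Now let $Y=\{(\theta,\mu):1/t'\le\theta\le1/t,\ \mu\in Y_\theta\}$. Its complement in $[1/t',1/t]\times\Delta$ is fiberwise homeomorphic to $Z_d(m,\Gamma)$, by the proof of Lemma~\ref{lem:model}. The claim shows that the inclusion of the fiber $Y_{1/t}$ in $Y$ is an isomorphism on cohomology. Lowering $\theta$ deformation retracts $Y$ onto the fiber $Y_{1/t'}$. Hence $Y_{1/t}\hookrightarrow Y_{1/t'}$ is an isomorphism on cohomology. By naturality of the nerve theorem, so is $\nN_t(n,k)\hookrightarrow\nN_{t'}(n,k)$.

If $k=0$ or $(g,e)=(1,0)$, the two complexes are equal. Otherwise both are simply connected, and Whitehead's theorem completes the proof.
\end{proof}

\section{Application to total cut complexes}

Let $G$ be a graph and $q\ge2$. The \emph{bounded independence complex} $\BI_q(G)$ consists of the vertex sets that contain no independent set of size $q$ \cite{KimLew}. The \emph{total $q$-cut complex} is its Alexander dual $\TC_q(G)=\BI_q(G)^\vee$, denoted $\Delta^t_q(G)$ in \cite{Bayer}. If $G$ is the intersection graph of a family $\nU$ of arcs, then $\BI_q(G)=\nN_{<q}(\nU)$ by Lemma~\ref{lem:round}(b).

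For $n<q(k+1)$, the complex $\BI_q(C_n^k)$ is a full simplex and $\TC_q(C_n^k)$ is void. The next theorem covers all other cases. As in \cite{Carnero}, we pass to the dual by checking simple connectivity.

\begin{theorem}\label{thm:cycles}
Let $q\ge2$, $k\ge0$ and $n\ge q(k+1)$. Put $d=\gcd(n,k)$ and
\begin{equation}\label{eq:geq}
g=\sum_{a\ge0}\max\Bigl(0,\ q-1-\Bigl\lfloor\frac{a(n-qk)}k\Bigr\rfloor\Bigr),\qquad e=\Bigl\lfloor\frac{(q-1)d}{n-qk}\Bigr\rfloor,
\end{equation}
with $g=0$ if $k=0$. Then
\[ \BI_q(C_n^k)\simeq\bigvee^{\binom{d-1}e}S^{2g+e-1}\qquad\text{and}\qquad\TC_q(C_n^k)\simeq\bigvee^{\binom{d-1}e}S^{n-2g-e-2}. \]
\end{theorem}

\begin{proof}
For $k=0$ both complexes are skeleta of a simplex, $e=q-1$, and the formulas are standard. Let $k\ge1$.

We apply Theorem~\ref{thm:even} with $t$ just below $q$, so that $\rho_b=\fl{b/q}/b$. Write $b=aq+r$ with $0\le r<q$. Then $\rho_b<k/n$ means $r>a(n-qk)/k$, which gives the formula for $g$. Equality $\rho_b=k/n$ means that $a=jk/d$ and $r=j(n-qk)/d$ for some integer $j\ge1$, which gives the formula for $e$. This proves the first equivalence.

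By Alexander duality, $\TC_q(C_n^k)$ has the homology of the second wedge. It remains to see that it is homotopy equivalent to a wedge of spheres.

For $k=1$ it is homotopy equivalent to $S^{n-2q}$ by \cite{Bayer}. For $k=2$ and $n=3q$, its facets are the complements of the three residue classes modulo $3$. They meet pairwise and have no common vertex, so the complex is homotopy equivalent to $S^1$.

In all remaining cases $n>3q$. A uniformly random rotation of an independent set of size $q$ meets three given vertices with probability at most $3q/n<1$. So every triple is a face, the complex is simply connected, and the result follows.
\end{proof}

\begin{example}
If $k\ge1$ and $n>(2q-1)k$, then $g=q-1$ and $e=0$. We recover $\TC_q(C_n^k)\simeq S^{n-2q}$, conjectured in \cite{Shen} and proved in \cite{Carnero}. The first cases outside the ranges of \cite{Carnero} have $q=k=3$ and $n=12,13,14,15$. For these, $\TC_3(C_n^3)$ is homotopy equivalent to $S^2$, $S^5$, $S^6$ and $S^8\vee S^8$, respectively.
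\end{example}

\section{Fractional nerves of arbitrary circular arcs}

It remains to check that the reduction of Theorem~\ref{thm:reduction} works for all $t$ at once. Versions of the following lemma appear in \cite{AAFPP} for clique complexes and in \cite{Carnero} for bounded independence complexes.

\begin{lemma}\label{lem:dom}
If $v$ is dominated by $v'$ in $K$, then $v$ is dominated by $v'$ in $K_t$ for every $t\ge1$. Moreover $K_t\setminus v=(K\setminus v)_t$.
\end{lemma}

\begin{proof}
Suppose $v\in\sigma\in K_t$, and take a weighting of the faces of $K$ that witnesses this. Move the weight of each face $\varphi$ containing $v$ to the face $\varphi\cup\{v'\}$. Now $v'$ also receives weight at least $1$, so $\sigma\cup\{v'\}\in K_t$. For the second claim, note that deleting $v$ from every weighted face does not change the weight received by any other vertex.
\end{proof}

\begin{theorem}\label{thm:main}
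Let $\nU$ be a nonempty finite family of arcs with reduction $(n,k)$. Put $d=\gcd(n,k)$, and let $t\ge1$.
\begin{enumerate}
\item[(a)] If $t\ge n/(k+1)$, then $\nN_t(\nU)$ is contractible.
\item[(b)] If $t<n/(k+1)$, then $\nN_t(\nU)\simeq\bigvee^{\binom{d-1}e}S^{2g+e-1}$, with $g$ and $e$ as in Definition~\ref{def:ge}. This wedge contains at least one sphere.
\item[(c)] For $t<t'<n/(k+1)$, the inclusion $\nN_t(\nU)\hookrightarrow\nN_{t'}(\nU)$ is a homotopy equivalence if $t$ and $t'$ have the same pair $(g,e)$, and it is null-homotopic otherwise.
\end{enumerate}
The homotopy type of $\nN_t(\nU)$ can be computed with $O(|\nU|\log|\nU|)$ comparisons and arithmetic operations, including rounding.
\end{theorem}

\begin{proof}
Let $\nU'\subseteq\nU$ be the subfamily left by the reduction, so that $\nN(\nU')\cong\nN(n,k)$. By Lemma~\ref{lem:dom}, the inclusion $\nN_t(n,k)\cong\nN_t(\nU')\hookrightarrow\nN_t(\nU)$ is a homotopy equivalence for every $t$. These inclusions commute with those of the two filtrations.

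Part (a) holds because $\nN_t(n,k)$ is then a full simplex. Part (b) follows from Theorem~\ref{thm:even} and the bound $e\le d-1$ of Lemma~\ref{lem:count}. Part (c) follows from Theorem~\ref{thm:maps}. The operation count follows from Theorem~\ref{thm:reduction}, since $g$ and $e$ are found by inspecting $\rho_1,\dots,\rho_{n-1}$.
\end{proof}

Combining this with Lemma~\ref{lem:round} gives the first application.

\begin{corollary}\label{cor:named}
Let $\nU$ be a nonempty finite family of arcs with reduction $(n,k)$, and let $q\ge2$.
\begin{enumerate}
\item[(a)] The complex of subfamilies in which every set of at most $q$ arcs has a common point is contractible if $(q-1)n<q(k+1)$. Otherwise it is homotopy equivalent to the wedge in Theorem~\ref{thm:main}(b), with critical values $\rho_b=1-\lceil b/q\rceil/b$.
\item[(b)] The complex of subfamilies that can be pierced by $q$ points is contractible if $n\le q(k+1)$. Otherwise it is homotopy equivalent to that wedge, with critical values $\rho_b=(\lceil b/q\rceil-1)/b$.
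\end{enumerate}
\end{corollary}

We finish by extending Theorem~\ref{thm:cycles} to all circular-arc graphs.

\begin{corollary}\label{cor:graphs}
Let $G$ be the intersection graph of a nonempty finite family $\nU$ of arcs with reduction $(n,k)$, and let $q\ge2$. If $n<q(k+1)$, then $\BI_q(G)$ is contractible, and $\TC_q(G)$ is void or contractible. Otherwise, with $d$, $g$ and $e$ as in Theorem~\ref{thm:cycles},
\[ \BI_q(G)\simeq\bigvee^{\binom{d-1}e}S^{2g+e-1}\qquad\text{and}\qquad\TC_q(G)\simeq\bigvee^{\binom{d-1}e}S^{|\nU|-2g-e-2}. \]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:dom}, the complex $\BI_q(G)$ reduces to $\BI_q(C_n^k)$ by $|\nU|-n$ deletions of dominated vertices. This proves the statements about $\BI_q(G)$.

Suppose $v$ is dominated by $v'$ in a complex $K$ on $V$. Taking the duals on the right-hand side within $V\setminus\{v\}$, we have
\[ K^\vee=(\lk_K(v))^\vee\cup\bigl(v*(K\setminus v)^\vee\bigr), \]
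and the two parts meet in $(K\setminus v)^\vee$. Whether a set lies in $\lk_K(v)$ does not depend on whether it contains $v'$. So $(\lk_K(v))^\vee$ is void or a cone with apex $v'$.

If $(K\setminus v)^\vee$ is void, it follows that $K^\vee$ is void or contractible. Otherwise both parts are cones, and $K^\vee$ is homotopy equivalent to the suspension of $(K\setminus v)^\vee$. Apply this to each of the $|\nU|-n$ deletions, starting from $\TC_q(C_n^k)$, which is either void or described by Theorem~\ref{thm:cycles}.
\end{proof}

\end{document}
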